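\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\fA{\mathfrak{A}}
\newcommand\fS{\mathfrak{S}}
\newcommand\End{\operatorname{End}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Res{\operatorname{Res}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\biota{\bar{\iota}}
\newcommand\bepsilon{\bar{\epsilon}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\kk[1]{\mathbf{#1}}

\title{Goldman-type theorems for triply transitive\\ permutation groups}
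\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the group-subgroup subfactor of every finite triply transitive permutation group is characterized by its principal graph.
This covers the symmetric, alternating and Mathieu groups, and proves Izumi's conjecture on sharply $k$-transitive groups.
We also treat the doubly transitive groups of Lie rank one, including the Suzuki groups.
\end{abstract}

\section{Introduction}
Goldman \cite{G59} proved that an inclusion of type II$_1$ factors of index 2 is a crossed product by $\Z_2$.
From the viewpoint of Jones's theory \cite{J83}, this says that the principal graph $A_3$ alone forces the existence of a group action.
The same phenomenon was later found for the graphs $A_5$ \cite{I92} and $E_6^{(1)}$ \cite{H95}, for a family of Frobenius groups \cite{I97}, and for the pair $\fA_5>\fA_4$ \cite{IMPP15}.
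In each case one starts from the principal graph of $M\supset N$, and recovers a subfactor $R\subset N$ and an outer action of a finite permutation group $G$ such that
$$M=R\rtimes G\supset N=R\rtimes H,$$
where $H$ is a point stabilizer.
Such a result is called a \textit{Goldman-type theorem}.
It is \textit{strong} if the graph also determines $G$, and \textit{weak} if this is not asserted (see Subsection 2.2).

The most general results so far are due to Izumi \cite{I24}.
He proved weak theorems for all Frobenius groups, and strong theorems for the sharply 3- and 4-transitive groups and for $PSL_2(q)$ on the projective line.
His proofs descend along the chain of point stabilizers and determine fusion rules at each stage.
He proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.1]{I24}}]\label{conj}
Every sharply $k$-transitive permutation group satisfies a Goldman-type theorem.
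\end{conjecture}

The cases left open are $M_{12}$, the alternating groups $\fA_n$ with $n\geq 7$, and the symmetric groups $\fS_n$ with $n\geq 6$ (the case of $\fS_6$ is indicated in a remark there).
Izumi also singled out the Suzuki groups as being beyond the reach of his method.
We settle all of these cases, and remove the sharpness assumption when $k\geq 3$.
We write $G_{x_1}$ and $G_{x_1,x_2}$ for the stabilizers of one and of two points.

\begin{theorem}\label{main}
\begin{itemize}
\item[$(1)$] A strong Goldman-type theorem holds for every finite triply transitive permutation group.
\item[$(2)$] A weak Goldman-type theorem holds for every finite doubly transitive group $G$ such that each irreducible character of $G_{x_1,x_2}$ extends to $G_{x_1}$.
A strong one holds for the Suzuki groups.
\end{itemize}
In particular, Conjecture \ref{conj} is true.
\end{theorem}

Part (2) applies whenever $G_{x_1}$ has a normal subgroup that is regular on the remaining points.
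It therefore covers the sharply 2-transitive groups, and all groups with socle $PSL_2(q)$, $PSU_3(q)$, $Sz(q)$ or ${}^2G_2(q)$ in their natural actions.
Part (1) uses the list of triply transitive groups, and hence the classification of finite simple groups.

We do not descend along the stabilizers.
In Section 2, we construct from the principal graph a canonical unitary $S$ on the square of the canonical endomorphism, which for a group is the flip of $C(X)\otimes C(X)$.
The problem becomes that of showing that $S$ defines a symmetric braiding.
In Section 3, we do this for the groups in (2) by an induction on character degrees (Theorem \ref{rankone}).
For the other triply transitive groups, it is enough to prove $S=S^*$ and one braid relation.
We treat the 4-transitive groups in Section 4 (Theorem \ref{four}), and the rest in Section 5 (Theorem \ref{three}).

Several ingredients have earlier sources.
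The role of the flip in planar algebras of permutation groups is well known (see \cite{J99,R19}), as is the relation between tensor functors and commutative algebras in the Drinfeld center \cite{BN11}.
Our use of the triangle inequality is close in spirit to the triple-single obstruction of \cite{MPPS12}.
The factorization in Lemma \ref{split} is a version of the one that drives \cite{I24}.
We quote \cite{I24} for the two groups $\fA_6$ and $M_{11}$ of degrees 6 and 11.

The natural final form of these results would be a weak theorem for all doubly transitive groups, and we do not prove this.
For example, $PSL_l(q)$ with $l\geq 3$, $Sp_{2l}(2)$, and many affine groups are not covered.
The unitary $S$ exists for them too, but we cannot show that it is self-adjoint.

\section{Preliminaries}
\subsection{Triply transitive permutation groups}
The finite triply transitive groups are the following (see \cite[Chapter 7]{C99}).
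\begin{itemize}
\item[(A)] The triply transitive groups between $PSL_2(q)$ and $P\Gamma L_2(q)$, of degree $q+1$.
These include $\fS_3$, $\fS_4$, $\fA_5$ and $\fS_5$.
\item[(B)] The 4-transitive groups $\fS_n$ and $\fA_n$ with $n\geq 6$, and $M_{11}$, $M_{12}$, $M_{23}$, $M_{24}$.
\item[(C)] $AGL_l(2)$ of degree $2^l$ with $l\geq 3$, $2^4{:}\fA_7$ of degree 16, $M_{11}$ of degree 12, and $M_{22}$ and $M_{22}{:}2$ of degree 22.
\end{itemize}

\begin{lemma}\label{list}
\begin{itemize}
\item[$(1)$] A triply transitive group is determined, up to permutation isomorphism, by its degree, its order, and the character degrees of a two point stabilizer.
\item[$(2)$] Let $G$ be a group of degree $n$ in \textup{(B)} or \textup{(C)}.
If $L$ is triply transitive of degree $n$ and $V\neq\{e\}$ is normal in $L$, then $|L/V|<|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By inspection, the degree and the order suffice except within (A) for odd $q$.
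There $P\Gamma L_2(q)/PSL_2(q)=\langle a\rangle\times\langle b\rangle$, where $a$ is the diagonal involution and $b$ is the Frobenius map.
The image of a triply transitive group is not contained in $\langle b\rangle$.
If it has order $2k$, it is either the unique subgroup of that order containing $a$, or the unique subgroup $\langle ab^j\rangle$ with $b^j$ of order $2k$.
In the first case, the two point stabilizer has the abelian normal subgroup $\F_q^\times$ of index $k$, so its character degrees are at most $k$.
In the second case, the squares in $\F_q^\times$ form a self-centralizing cyclic normal subgroup of index $2k$.
A faithful linear character of this subgroup induces an irreducible character of degree $2k$.

(2) The group $V$ contains the socle of $L$.
If $L$ is almost simple, the list gives $|L/V|<n$.
Otherwise $n=2^l$ and $|L/V|\leq |GL_l(2)|$.
Every group of degree $2^l$ in (B) or (C) has larger order.
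\end{proof}

\subsection{Group-subgroup subfactors}
Let $G$ be a transitive permutation group on $X$, and let $\cG_{(G,X)}$ be the principal graph of its group-subgroup subfactor, on the side of the $N$-$N$ and $M$-$N$ bimodules.
We use \cite[Definition 2.2]{I24}.
A \textit{weak Goldman-type theorem} holds for $G$ if every finite index inclusion $M\supset N$ with this graph has the following property:
there is a subfactor $R\subset N$, unique up to inner conjugacy in $N$, such that $M\cap R'=\C$ and $M=R\rtimes G'\supset N=R\rtimes H'$ for a transitive permutation group $G'$ with point stabilizer $H'$.
The theorem is \textit{strong} if $G'$ is necessarily permutation isomorphic to $G$.

As in \cite[Subsection 2.4]{I24}, we may assume that the factors are properly infinite, and we use sectors.
We write $(\xi,\xi')$ for the space of intertwiners, $\ip{\xi}{\xi'}$ for its dimension, $+$ for direct sums, and $\xi\prec\xi'$ for containment.
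The identity sector is denoted by $1$, and an equality of sectors means equivalence.
The trace $\Tr$ on $\End(\xi)$ is normalized by $\Tr 1=d(\xi)$.

From now on, $G$ is doubly transitive of degree $n\geq 3$, $H=G_{x_1}$, and $K=G_{x_1,x_2}$.
Induction and restriction are always between $K$ and $H$.
We fix an arbitrary finite index inclusion $\iota:N\hookrightarrow M$ with principal graph $\cG_{(G,X)}$, and put
$$B=\biota\iota=1+\sigma,\qquad A=\iota\biota=1+\tau.$$
Let $\cC$ and $\cE$ be the fusion categories generated by $B$ and $A$ respectively.

By the description of the graph in \cite{KY92} and \cite[Subsection 2.3]{I24}, the irreducible sectors of $\cC$ form two families $\cA$ and $\cB$, indexed by $\widehat H$ and $\widehat K$.
We denote the member of $\cA$ indexed by $\theta$ by $\theta$ itself, and the member of $\cB$ indexed by $\rho$ by $\beta(\rho)$.
Both notations are extended additively.
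The sectors $\iota\theta$ with $\theta\in\widehat H$ are the distinct irreducible $M$-$N$ sectors.
We have $\sigma=\beta(1_K)$ and
\begin{equation}\label{graph}
\begin{gathered}
\iota\beta(\rho)=\iota\Ind\rho,\qquad \sigma\theta=\beta(\Res\theta),\\
d(\theta)=\theta(e),\qquad d(\beta(\rho))=(n-1)\rho(e).
\end{gathered}
\end{equation}
Juxtaposition always means composition of sectors, and never a product of characters.
We say that $\xi$ \textit{lies in} $\cA$ if all its irreducible constituents do.
We use two consequences of Eq.(\ref{graph}) repeatedly:
\begin{itemize}
\item If $\xi$ and $\xi'$ lie in $\cA$, then $\ip{\sigma\xi}{\xi'}=0$.
\item An irreducible sector whose dimension is not divisible by $n-1$ belongs to $\cA$.
\end{itemize}
The graph determines $n$, the global dimension $\dim\cE=|G|$, and the character degrees of $H$ and $K$.
It also determines $\ip{1}{A^k}$, which is the number of $G$-orbits on $X^k$.

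Put $Y_0=\Ind 1_K$ and $Y=1+Y_0$.
Then $\iota Y_0=\iota\sigma$ and $\iota Y=A\iota$.
Multiplying the first equality by $\biota$ gives
\begin{equation}\label{square}
\sigma^2=Y_0+\beta(\Res Y_0-1_K).
\end{equation}
Thus $Y_0$ is the sum of those constituents of $\sigma^2$ that have dimension less than $n-1$.
In particular, $Y_0$ and $Y$ are self-conjugate.

\subsection{Crossings}
Put $\delta=\sqrt n$.
Let $r\in(1,\biota\iota)$ and $\bar r\in(1,\iota\biota)$ solve the conjugate equations, with $r^*r=\bar r^*\bar r=\delta$.
Then $A$ is a $Q$-system \cite{L94} with multiplication $m=\delta^{-1/2}\,1\otimes r^*\otimes 1$ and unit $\eta=\delta^{1/2}\bar r$.
The functor $\xi\mapsto\iota\xi\biota$ identifies $\cC$ with the category of $A$-$A$ bimodules in $\cE$.
Under this identification, the right $A$-module maps from $\xi$ to $\xi'$ form the space $(\iota\xi,\iota\xi')$.
Since $\ip{\iota\xi}{\iota\xi'}=\ip{\xi}{\xi'}+\ip{\sigma\xi}{\xi'}$, we have:
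\begin{equation}\label{auto}
\text{if }\ip{\sigma\xi}{\xi'}=0,\text{ every right module map }\xi\to\xi'\text{ is a bimodule map.}
\end{equation}

A \textit{crossing} for $U\in\cE$ is a morphism $c\in(AU,UA)$ satisfying
\begin{equation}\label{crossing}
c(\eta\otimes 1)=1\otimes\eta,\qquad c(m\otimes 1)=(1\otimes m)(c\otimes 1)(1\otimes c).
\end{equation}
Crossings correspond bijectively to left actions $\lambda$ of $A$ that make the free right module $UA$ a bimodule.
The correspondence is $\lambda=(1\otimes m)(c\otimes 1)$, with inverse $c=\lambda(1\otimes1\otimes\eta)$.
We denote this bimodule by $U^c$.
The product $U^c\otimes_A U'^{c'}$ is given by the crossing $(1\otimes c')(c\otimes 1)$ for $UU'$.
A morphism $f\in(U,U')$ is \textit{compatible} with $c$ and $c'$ if $c'(1\otimes f)=(f\otimes 1)c$.
This holds if and only if $f\otimes 1:U^c\to U'^{c'}$ is a bimodule map.

Choose a unitary $u\in(\iota Y,A\iota)$.
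Transporting the bimodule structure of $\iota Y\biota$ by $u\otimes 1$, we get a crossing $S\in\End(A^2)$ for $A$ with $A^S=Y$.
We write $S_i$ for $S$ acting on the $i$-th and $(i+1)$-st factors of a power of $A$.
We equip $A^k$ with the crossing $S_k\cdots S_2S_1$, whose bimodule is $Y^k$.
Compatibility of a morphism between powers of $A$ refers to these crossings.

Let $p\in\End(B^2)$ be the projection onto the part of $B^2$ lying in $\cA$.
By Eq.(\ref{square}), this part is $Y$.
Let $\cF$ be the rotation by one string, so that
$$\cF(x)=(\bar r^*\otimes 1)(1_\iota\otimes x\otimes 1_{\biota})(1\otimes\bar r)\in\End(A^2),\qquad x\in\End(B^2).$$

\begin{lemma}\label{basic}
\begin{itemize}
\item[$(1)$] $S$ is unitary, $S=\delta\cF(p)$, and $\Tr S=n$.
\item[$(2)$] $mS=m$ and $S(1\otimes\eta)=\eta\otimes 1$.
\item[$(3)$] $S$ is the only unitary crossing for $A$ satisfying $(2)$.
\item[$(4)$] If $\ip{\sigma}{Y^3}=0$, then $S=S^*$.
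\end{itemize}
\end{lemma}

\begin{proof}
(1) Put $w=(1_{\biota}\otimes u)(r\otimes 1_Y)\in(Y,B^2)$.
Then $w^*w=\delta$, and hence $ww^*=\delta p$.
The definition of $S$ gives $S=(u\otimes 1_{\biota})(1_\iota\otimes v)$, where
$$v=(w^*\otimes 1_{\biota})(1\otimes\bar r)\in(\biota A,Y\biota).$$
Since $u=(\bar r^*\otimes 1)(1_\iota\otimes w)$, we get $S=\cF(ww^*)=\delta\cF(p)$.

As $\overline Y=Y$ lies in $\cA$, we have $\End(Y\biota)=\End(Y)\otimes 1$.
So $vv^*=z\otimes 1$ for some $z\in\End(Y)$.
Taking the partial trace over $\biota$ gives $\delta z=w^*w=\delta$.
Thus $vv^*=1$, and $v$ is unitary because $d(\biota A)=d(Y\biota)$.
Hence $S$ is unitary.

Finally, $\Tr\cF(p)=\Tr\big((r^*\otimes 1_B)\,p\,(1_B\otimes r)\big)$.
The projection onto the part of $B$ lying in $\cA$ is $\delta^{-1}rr^*$, so this trace equals $\Tr(\delta^{-1}rr^*rr^*)=\delta$.

(2) The maps $m:A^S\to A$ and $\eta\otimes 1:A\to A^S$ are right module maps between bimodules lying in $\cA$.
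They are bimodule maps by (\ref{auto}), and this gives the two formulas.

(3) Let $c$ be such a crossing.
Then $m$ and $\eta^*\otimes 1$ are linearly independent bimodule maps $A^c\to A$.
So the sector $A^c\in\cC$, which has dimension $n$, contains $1$ at least twice.
Its other constituents have dimension at most $n-2$, and hence $A^c$ lies in $\cA$.
By (\ref{auto}), the identity map $A^c\to A^S$ is a bimodule map.
Therefore $c=S$.

(4) We have $\ip{\sigma Y^2}{Y}=0$.
By (\ref{auto}), $m$ is compatible, that is, $S(1\otimes m)=(m\otimes 1)S_2S_1$.
Together with (2), this shows that $S^{-1}$ satisfies Eq.(\ref{crossing}).
The formulas in (2) also hold for $S^{-1}$, and so $S^{-1}=S$ by (3).
\end{proof}

\subsection{The strategy of the proofs}
We call $S$ \textit{flat} if $S=S^*$ and every morphism between powers of $A$ is compatible.
The proofs consist of the following steps.
\begin{itemize}
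\item[(1)] Show that $S=S^*$.
\item[(2)] Show that $S$ is flat. For the groups in (B) and (C), the braid relation is enough (Lemma \ref{braid}).
\item[(3)] Recover $R$ and the group (Lemma \ref{recover}).
\end{itemize}

\begin{lemma}\label{recover}
If $S$ is flat, then $M\supset N$ has the property required in a weak Goldman-type theorem.
If moreover $G$ is triply transitive, the resulting group is permutation isomorphic to $G$.
\end{lemma}

\begin{proof}
Compatibility of $S$ itself is the relation $S_1S_2S_1=S_2S_1S_2$.
Thus the $S_i$ define unitary representations of the symmetric groups.
The block transpositions $c_{j,k}\in(A^jA^k,A^kA^j)$ are natural in the second variable by flatness.
They are natural in the first variable too, since $c_{k,j}=c_{j,k}^{-1}$.
So they extend to a unitary symmetry on $\cE$.
It is even, because $S$ fixes the standard solution $m^*\eta$ of the conjugate equations for $A$.
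By the Doplicher--Roberts theorem \cite{DR89}, $\cE\simeq\Rep(G')$ for a finite group $G'$.
Since $mS=m$ and $\ip1A=1$, we have $A\cong C(X')$ for a transitive $G'$-set $X'$.

Embed $C(X')$ in $C(G')$.
Then $C(G')$ is a $Q$-system in $\cC$.
By \cite{L94}, it defines a subfactor $R\subset N$ whose inclusion map $\kappa:R\hookrightarrow M$ satisfies $\kappa\bar\kappa\cong C(G')$.
In particular, $\kappa$ is irreducible.
The $C(G')$-bimodules in $\Rep(G')$ are the $G'$-graded vector spaces.
So $\bar\kappa\kappa$ is a sum of automorphisms whose classes form a group isomorphic to $G'$.
Hence $M=R\rtimes G'$ by \cite{K89}, and $N=R\rtimes H'$ for a subgroup $H'$ by the Galois correspondence \cite{ILP98}.
The action on $G'/H'$ is faithful because $\dim\cE=|G'|$.

Suppose that $R_1\subset N$ and a permutation group $G_1$ also have the required property.
Let $\kappa_1:R_1\hookrightarrow M$ be the inclusion map.
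Then $\cE\simeq\Rep(G_1)$, and both $A$ and $\kappa_1\bar\kappa_1$ are commutative for the resulting symmetry.
By Lemma \ref{basic}(3), this symmetry is $S$ on $A^2$, so it coincides with the one above.
Thus $\kappa_1\bar\kappa_1$ is a connected commutative $Q$-system of dimension $|G'|$ in $\Rep(G')$, and it is isomorphic to $C(G')$.
Any two embeddings of $C(X')$ in $C(G')$ differ by a right translation.
Therefore $R$ and $R_1$ define isomorphic $Q$-systems in $\cC$, and they are conjugate by a unitary in $N$.

The last assertion follows from Lemma \ref{list}(1), because $G'$ and $G$ have the same graph.
\end{proof}

For the next lemma, we need the following description of a dominant tensor functor $\Phi:\Rep(\Gamma)\to\cE$, where $\Gamma$ is finite.
By \cite{BN11}, $\Phi$ is equivalent to the free module functor of a connected separable commutative algebra $D$ in the Drinfeld center of $\Rep(\Gamma)$, and $\dim\cE=|\Gamma|/\dim D$.
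By \cite[Section 3]{D10}, there are subgroups $V\triangleleft L\leq\Gamma$ such that $D$ is induced from $L$ to $\Gamma$ from a twisted group algebra $\C_\gamma[V]$, graded by $V$ and carrying an action of $L$.
Consequently
\begin{equation}\label{quotient}
\dim\cE=|L/V|,\qquad \ip{1}{\Phi(U)}=\dim(U\otimes\C_\gamma[V])^L\geq\dim U^L.
\end{equation}
If $V$ is trivial, then $\Phi$ is equivalent to the restriction functor to $\Rep(L)$.

\begin{lemma}\label{braid}
Let $G$ be in \textup{(B)} or \textup{(C)}.
If $S=S^*$ and $S\otimes 1$ is a bimodule endomorphism of $Y^2$, then $S$ is flat.
Both conditions hold if $\End(\iota Y^2)=1\otimes\End(Y^2)$, and in particular if $\pi^2$ lies in $\cA$, where $\pi=Y_0-1$.
\end{lemma}

\begin{proof}
Since $S=S^{-1}$, Eq.(\ref{crossing}) gives $S(1\otimes m)=(m\otimes 1)S_2S_1$.
Thus $m$, $\eta$, $S$ and their adjoints are compatible.
Let $\cE_0$ be the $C^*$-tensor category generated by these morphisms, completed under direct sums and subobjects.
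It need not be a full subcategory of $\cE$.
As in the previous proof, $\cE_0\simeq\Rep(\Gamma)$, where $\Gamma$ acts faithfully on $A\cong C(X')$, $|X'|=n$, and $S$ is the flip.

Apply Eq.(\ref{quotient}) to the dominant functor $\cE_0\to\cE$.
Since $\ip{1}{A^3}=5$, the group $L$ has at most five orbits on $X'^3$, so it is triply transitive.
As $|L/V|=|G|$, Lemma \ref{list}(2) shows that $V$ is trivial.
Hence $\cE\simeq\Rep(L)$ with $S$ the flip, and $S$ is flat.

The equality $\End(\iota Y^2)=1\otimes\End(Y^2)$ means $\ip{\sigma Y^2}{Y^2}=0$.
This implies $\ip{\sigma}{Y^3}=0$, so the last assertion follows from Lemma \ref{basic}(4) and (\ref{auto}).
\end{proof}

\section{Goldman-type theorems for groups of rank one}
\begin{theorem}\label{rankone}
Assume that every irreducible character of $K$ extends to $H$.
Then a weak Goldman-type theorem holds for $G$.
A strong one holds if $G$ is in \textup{(A)} or is a Suzuki group.
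\end{theorem}

We begin with a lemma valid for every doubly transitive $G$.
For $\theta\in\widehat H$, let $g_\theta$ be the character of $K$, possibly zero, such that $\beta(g_\theta)$ is the part of $Y_0\theta$ lying in $\cB$.

\begin{lemma}\label{defect}
For $\theta,\theta'\in\widehat H$, we have $\Ind g_\theta\leq\Ind\Res\theta-\theta$ and
$$\ip{g_\theta}{\Res\theta'}=\ip{g_{\theta'}}{\Res\theta}=\ip{\sigma^2-Y_0}{\theta'\bar\theta}.$$
\end{lemma}

\begin{proof}
We have $\iota Y_0\theta=\iota\sigma\theta=\iota\Ind\Res\theta$ and $\theta\prec Y_0\theta$.
This gives the inequality.
Comparing the multiplicities of $\iota\theta'$, we get
$$\ip{Y_0\theta}{\theta'}+\ip{g_\theta}{\Res\theta'}=\ip{\Res\theta}{\Res\theta'}=\ip{\sigma^2\theta}{\theta'}.$$
So $\ip{g_\theta}{\Res\theta'}=\ip{(\sigma^2-Y_0)\theta}{\theta'}$.
This is symmetric in $\theta$ and $\theta'$, because $\sigma^2-Y_0$ is self-conjugate.
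\end{proof}

\begin{proof}[Proof of Theorem \ref{rankone}]
Choose an extension $\tilde\rho\in\widehat H$ of each $\rho\in\widehat K$.
We show $g_{\tilde\rho}=0$ by induction on $\rho(e)$.
Suppose that $\rho'$ is an irreducible constituent of $g_{\tilde\rho}$.
The inequality in Lemma \ref{defect} gives $\rho'(e)<\rho(e)$.
Then $\ip{g_{\tilde\rho}}{\rho'}=\ip{g_{\tilde\rho'}}{\rho}=0$ by the induction hypothesis, which is a contradiction.

For arbitrary $\theta$ and $\rho$, we now have $\ip{g_\theta}{\rho}=\ip{g_{\tilde\rho}}{\Res\theta}=0$.
Thus $Y\theta$ lies in $\cA$ for every $\theta$, and so does every power of $Y$.
By Lemma \ref{basic}(4) and (\ref{auto}), $S$ is flat, and Lemma \ref{recover} applies.

For $G$ in (A), the translations form a normal complement to $K$ in $H$.
So the hypothesis holds, and Lemma \ref{recover} gives the strong theorem.

For $G=Sz(q)$ with $q=2^{2k+1}\geq 8$, a Sylow 2-subgroup is such a complement.
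The resulting group $G'$ has the same degree and order as $G$, and the same number of orbits on tuples of every length.
Hence it has the same distribution of fixed point numbers.
So $G'$ is doubly transitive, and only the identity fixes three points.
Its degree
$$q^2+1=(q+\sqrt{2q}+1)(q-\sqrt{2q}+1)$$
is not a prime power, so it has no regular normal subgroup.
By the classification of Zassenhaus groups \cite[Chapter XI]{HB}, $G'$ is $PSL_2(q^2)$ or $Sz(q)$.
The order excludes the former.
\end{proof}

\section{Goldman-type theorems for 4-transitive permutation groups}
\begin{theorem}\label{four}
A strong Goldman-type theorem holds for every group in \textup{(B)}.
\end{theorem}

The next two lemmas are also needed in Section 5, so we allow $G$ to be in (B) or (C).
Then $Y_0=1+\pi$, where $\pi$ is irreducible of degree $n-2$.
The character $\Res\pi$ is the permutation character of $K$ on $X\setminus\{x_1,x_2\}$.
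It has the form $1+\rho_1+\cdots+\rho_t$ with distinct irreducible $\rho_i$.
Here $t=1$ in (B), and $t=2$ in (C), as we shall see in Section 5.
Put $\beta_i=\beta(\rho_i)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0)--(1.3,0)--(2.6,0)--(3.9,0)--(3.9,1);
\draw (5.2,0.5)--(3.9,0)--(5.2,-0.5);
\draw[dashed] (5.2,0.5)--(6.4,0.5);
\draw[dashed] (5.2,-0.5)--(6.4,-0.5);
\draw (0,0)node{$*$} (1.3,0)node{$\bullet$} (2.6,0)node{$\bullet$} (3.9,0)node{$\bullet$};
\draw (3.9,1)node{$\bullet$} (5.2,0.5)node{$\bullet$} (5.2,-0.5)node{$\bullet$};
\draw (0,0)node[below]{$1$} (1.3,0)node[below]{$\iota$} (2.6,0)node[below]{$\sigma$} (3.9,0)node[below]{$\iota\pi$};
\draw (3.9,1)node[above]{$\pi$} (5.2,0.5)node[above]{$\beta_1$} (5.2,-0.5)node[below]{$\beta_2$};
\end{tikzpicture}
\caption{The beginning of $\cG_{(G,X)}$ for $t=2$}
\end{figure}

By Eq.(\ref{square}), $\sigma\pi=\sigma^2-Y_0$ is self-conjugate.
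Thus
\begin{equation}\label{pi}
\sigma\pi=\pi\sigma=\sigma+\sum_i\beta_i,\qquad \iota\pi^2=\iota\Big(1+\sum_i\Ind\rho_i\Big).
\end{equation}
Each $\Ind\rho_i$ contains $\pi$ exactly once, and $\sigma$ is not contained in $\pi^2$.

We have $\ip{\iota\pi\biota}{\iota\pi\biota}=\ip{B\pi}{\pi B}=t+2$.
Moreover, $\iota\pi\biota$ contains $\tau$ once and does not contain $1$.
Since $t+1\leq 3$, there are distinct irreducible $\zeta_0,\ldots,\zeta_t\in\cE$ such that
$$\iota\pi\biota=\tau+\sum_j\zeta_j,\qquad A^2=\iota Y\biota=1+1+3\tau+\sum_j\zeta_j.$$
Write $\zeta_j\iota=\iota F_j$, where $F_j$ is a character of $H$.
Each $F_j$ contains $\pi$ exactly once, $d(\zeta_j)=F_j(e)$ is an integer, and
\begin{equation}\label{F}
\sum_jF_j=\pi+\sum_i\Ind\rho_i,\qquad \sum_jd(\zeta_j)=2h-1,
\end{equation}
where $h=(n-1)(n-2)/2$.

\begin{lemma}\label{triangle}
We have $d(\zeta_j)\leq h$ for all $j$.
If $d(\zeta_j)=h$ for some $j$, then $S=S^*$.
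In that case, $S$ acts as $-1$ on $\zeta_j$ and as $1$ on the other $\zeta_k$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(2), $S$ fixes the basis $m^*\eta$, $\eta\otimes\eta$ of $(1,A^2)$.
Let $v\in(\tau,A)$ be an isometry.
The Gram determinant of $m^*v$, $\eta\otimes v$, $v\otimes\eta$ is $n^2-2n$, so they form a basis of $(\tau,A^2)$.
The unitary $S$ fixes the first of them and exchanges the other two.
On $\zeta_j$ it acts as a scalar $\lambda_j$ of modulus one.
Thus $\Tr S=n$ reads
$$2+(n-1)+\sum_j\lambda_jd(\zeta_j)=n.$$
Equivalently, $-\lambda_jd(\zeta_j)=1+\sum_{k\neq j}\lambda_kd(\zeta_k)$.
The triangle inequality gives $d(\zeta_j)\leq 2h-d(\zeta_j)$.
Equality forces $\lambda_k=1$ for $k\neq j$, and $\lambda_j=-1$.
\end{proof}

\begin{lemma}\label{split}
Assume $S=S^*$.
Then there exist a factor $P$ and irreducible sectors $\epsilon,\epsilon':P\to N$ such that
$$\sigma=\epsilon'\bepsilon,\qquad \epsilon\bepsilon=\epsilon'\overline{\epsilon'}=Y_0,\qquad \iota\epsilon=\iota\epsilon'.$$
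We have $\bepsilon\pi=\bepsilon+\nu$, where $\epsilon\nu=\pi^2-1$ and $\epsilon'\nu=\sum_i\beta_i$.
One of the following holds.
\begin{itemize}
\item[\textup{(i)}] $\pi^2=1+t\pi+\sum_i\xi_i$, where $\iota\xi_i=\iota(\Ind\rho_i-\pi)$.
\item[\textup{(ii)}] $t=2$, $\nu$ is irreducible, and $\pi^2=1+\pi+\beta_i+\xi_j$, where $\{i,j\}=\{1,2\}$ and $\iota\xi_j=\iota(\Ind\rho_j-\pi)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\cF(p)^*=\cF^{-1}(p)$, the assumption says $\cF^2(p)=p$.
Cut $p$ down to the projection $p_0\in\End(\sigma^2)$ onto $Y_0$.
The restriction of $\cF^2$ to $\End(\sigma^2)$ is the Fourier transform of the irreducible inclusion $N\supset\sigma(N)$, and it fixes $p_0$.
So $p_0$ is a biprojection, and it comes from an intermediate subfactor $N\supset P\supset\sigma(N)$ by \cite{B94}.
The inclusion map $\epsilon:P\hookrightarrow N$ satisfies $\epsilon\bepsilon=Y_0$.
We can write $\sigma=\epsilon\overline{\epsilon'}$ with $d(\epsilon')=d(\epsilon)=\sqrt{n-1}$, and then $\sigma=\bar\sigma=\epsilon'\bepsilon$.

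The sector $\epsilon'\overline{\epsilon'}\prec\sigma^2$ has dimension $n-1$ and contains $1$.
So it lies in $\cA$, and equals $Y_0$.
Since $\ip{B}{Y_0}=\ip{B}{\sigma}=1$, the sectors $\iota\epsilon$ and $\iota\epsilon'$ are irreducible and equivalent.
Frobenius reciprocity gives $\bepsilon\prec\bepsilon\pi$.
The formulas for $\nu$ follow from $\epsilon\bepsilon\pi=\pi+\pi^2$ and $\epsilon'\bepsilon\pi=\sigma\pi$.

It follows that $\nu$ has at most $t$ irreducible summands.
If it has $t$, we can label them so that $\epsilon'\nu_i=\beta_i$.
Then $\pi\prec\epsilon\nu_i$ and $\iota\epsilon\nu_i=\iota\Ind\rho_i$, which gives (i).
Otherwise $t=2$ and $\nu$ is irreducible, so $\ip{\pi^2}{\pi}=\ip{\nu}{\bepsilon\pi}=1$.
By Eq.(\ref{pi}), $\iota\pi^2$ contains $\iota\pi$ twice.
Hence $\pi^2$ contains $\beta_1$ or $\beta_2$, which gives (ii).
\end{proof}

In both cases, $d(\xi_i)\equiv 1\pmod{n-1}$, so $\xi_i$ is not a member of $\cB$.
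This has the following consequence.
\begin{itemize}
\item[$(*)$] If $\Ind\rho_i-\pi=\theta+\theta'$ with $\theta,\theta'$ irreducible, then $\xi_i=\xi+\xi'$ with $\iota\xi=\iota\theta$ and $\iota\xi'=\iota\theta'$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{four}]
The groups $\fA_6$ and $M_{11}$ are treated in \cite[Theorems 6.2 and 6.4]{I24}.
For the others, we use Lemmas \ref{braid} and \ref{recover}.
The two integers $d(\zeta_0)$ and $d(\zeta_1)$ are at most $h$, and their sum is $2h-1$.
So one of them equals $h$, and $S=S^*$.
Lemma \ref{split} gives $\pi^2=1+\pi+\xi_1$.

Assume that $G$ is 5-transitive.
This covers $\fS_n$ for $n\geq6$, $\fA_n$ for $n\geq 7$, $M_{12}$ and $M_{24}$.
Then $H$ has 15 orbits on $(X\setminus\{x_1\})^4$.
Its permutation character on $(X\setminus\{x_1\})^2$ is $2\cdot 1_H+3\pi+(\Ind\rho_1-\pi)$.
As $15=4+9+2$, the character $\Ind\rho_1-\pi$ is a sum of two distinct irreducible characters.
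By $(*)$, the distinct constituents of $Y^2$ have distinct irreducible images under $\iota$.
Hence $\End(\iota Y^2)=1\otimes\End(Y^2)$.

For $G=M_{23}$, we have $d(\xi_1)=419<22\cdot 20$.
The smallest degree of a non-trivial irreducible character of $K=PSL_3(4)$ is 20, and $\sigma$ is not contained in $\pi^2$.
So $\pi^2$ lies in $\cA$.
\end{proof}

\section{Goldman-type theorems for the remaining triply transitive groups}
\begin{theorem}\label{three}
A strong Goldman-type theorem holds for every group in \textup{(C)}.
\end{theorem}

We keep the notation of Section 4, and verify the hypotheses of Lemma \ref{braid} group by group.
The first lemma below helps to locate a $\zeta_j$ of dimension $h$.
The second excludes case (ii) of Lemma \ref{split}.

\begin{lemma}\label{commuting}
Let $\theta$ be a character of $H$ contained in both $F_j$ and $\Ind\rho_2$.
Assume that each of its irreducible constituents occurs only once in $F_0+F_1+F_2$.
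Then
$$\theta(e)\leq\frac{d(\zeta_j)\,d(\beta_2)}{n(n-2)}.$$
\end{lemma}

\begin{proof}
The sector $\omega=\pi\biota$ is irreducible of dimension $\delta(n-2)$.
Let $a\in\End(\iota\omega)$ and $b\in\End(\omega\iota)$ be the projections onto $\zeta_j$ and $\beta_2$.
Their partial traces in $\End(\omega)$ are scalars, and so
$$\Tr\big((a\otimes 1)(1\otimes b)\big)=d(\zeta_j)d(\beta_2)/d(\omega).$$
The constituents of $\iota\theta$ have multiplicity one in $\iota\omega\iota$.
Hence the central projection onto $\iota\theta$ lies under both $a\otimes 1$ and $1\otimes b$.
Its trace is $\delta\theta(e)$, and the inequality follows.
\end{proof}

\begin{lemma}\label{count}
Assume that $S=S^*$ and $d(\beta_1)>2n-5$.
Assume also that $\Ind\rho_1=\pi+\phi$, where $\phi$ is irreducible and occurs at most once in $\Ind\rho_2$.
Then case \textup{(i)} of Lemma \ref{split} holds.
\end{lemma}

\begin{proof}
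We have $\iota Y_0\beta_1=\iota\Ind\Res\Ind\rho_1$.
The multiplicity of $\iota\pi$ in it is
$$\ip{\Ind\rho_1}{\Ind(1+\rho_1+\rho_2)}\leq 1+2+2=5.$$

Suppose that $\nu$ is irreducible.
Since $\ip{Y_0\sigma}{\sigma}=2$, we have $\overline{\epsilon'}\sigma=\bepsilon+\mu$ with $\mu$ irreducible, and $\epsilon'\mu=\pi\sigma=\sigma+\beta_1+\beta_2$.
By Frobenius reciprocity, $\overline{\epsilon'}\beta_1$ contains $\nu$ and $\mu$.
Their dimensions are $(n-3)d(\epsilon)$ and $(n-2)d(\epsilon)$.
As $d(\beta_1)>2n-5$, it has a further irreducible summand $\mu'$, and $\beta_1\prec\epsilon'\mu'$.
Therefore $Y_0\beta_1=\epsilon'\overline{\epsilon'}\beta_1$ contains $\sigma+3\beta_1+2\beta_2$.
So $\iota\pi$ occurs at least six times in $\iota Y_0\beta_1$, a contradiction.
\end{proof}

\subsection{The groups $AGL_l(2)$}
Here $n=2^l$ and $H=GL_l(2)$.
Let $Q\leq H$ be the stabilizer of a plane containing $x_2$.
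It has index $h/3$, and acts on the plane through $GL_2(2)\cong\fS_3$.
Let $I$ denote inflation from $\fS_3$ to $Q$ followed by induction to $H$.
The sign character of $GL_2(2)$ is cuspidal, and the Steinberg character $\mathrm{St}$ has degree 2.
The character theory of $GL_l(q)$ \cite{Z81} gives
$$I(1)=1+\pi+\phi_1,\qquad I(\mathrm{St})=\pi+\phi,\qquad I(\mathrm{sgn})=\phi_2.$$
Here $\phi_1$ and $\phi$ are the unipotent characters for the partitions $(l-2,2)$ and $(l-2,1,1)$, with $\phi_1=0$ if $l=3$.
The character $\phi_2$ is irreducible and not unipotent.

The group $K$ has rank 3 on $X\setminus\{x_1,x_2\}$.
The characters $1+\rho_1$ and $\rho_2$ are induced from the trivial and the sign character of $K\cap Q$.
Thus $\Ind(1+\rho_1)=I(1)+I(\mathrm{St})$ and $\Ind\rho_2=I(\mathrm{sgn})+I(\mathrm{St})$, that is,
$$\Ind\rho_i=\pi+\phi+\phi_i,\qquad i=1,2.$$
The degrees are
$$\phi_2(e)=\frac h3,\quad \phi_1(e)=\frac h3-(n-1),\quad \phi(e)=\frac{(n-2)(n-4)}3,\quad d(\beta_2)=h.$$

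Choose $j$ such that $F_j$ contains $\phi_2$.
Lemma \ref{commuting} gives $d(\zeta_j)\geq n(n-2)/3$.
This exceeds $2h/3-1$, the degree of $\pi+\phi_1+\phi_2$.
So $F_j$ contains $\pi+\phi+\phi_2$, whose degree is $h$.
By Lemma \ref{triangle}, $S=S^*$.

For $l=3$, we have $d(\beta_1)=14>11$, and Lemma \ref{count} excludes case (ii).
Suppose that $l\geq4$ and case (ii) holds.
By $(*)$, the sector $\epsilon\nu=\pi^2-1$ has a constituent $\xi$ with $\iota\xi=\iota\phi_j$.
Then $\nu\prec\bepsilon\xi$, and
$$\beta_1+\beta_2=\epsilon'\nu\prec\sigma\xi\prec B\xi=B\phi_j.$$
This says that $\phi_j$ occurs in both $\Ind\rho_1$ and $\Ind\rho_2$, which is false.

Thus case (i) holds.
By $(*)$, every constituent of $\pi^2$ has irreducible image under $\iota$.
Since $3\phi(e)\equiv3\pmod{n-1}$, the degree of $\phi$ is not divisible by $n-1$.
So the two constituents with image $\iota\phi$ are both equal to $\phi$.
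The non-zero $\iota\phi_i$ occur only once in $\iota Y^2$.
Therefore $\End(\iota Y^2)=1\otimes\End(Y^2)$.

\subsection{The group $2^4{:}\fA_7$}
In the remaining cases, we name irreducible characters by their degrees, in boldface for $K$.
The restrictions are computed from the character tables of $H$ and $K$; see \cite{ATLAS} for the simple groups involved.

Here $H=\fA_7$ and $K=GL_3(2)$.
The degrees of $H$ are $1,6,10,10,14,14,15,21,35$, and those of $K$ are $1,3,3,6,7,8$.
We need the restrictions
$$\pi\mapsto\kk1+\kk6+\kk7,\quad 6\mapsto\kk6,\quad 10\mapsto\kk3+\kk7,\quad 10'\mapsto\kk3'+\kk7,\quad 14'\mapsto\kk6+\kk8.$$
Since $d(\beta_1)=90$ and $d(\beta_2)=105$, Lemma \ref{defect} shows that $\ip{g_\theta}{\Res\theta'}=0$ unless $\theta'\bar\theta$ contains a sector of dimension 90 or 105.
In particular, $g_\theta$ contains neither $\kk1$ nor $\kk6$ when $\theta(e)\leq 14$.

Let $\theta$ be $10$ or $10'$.
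Then $\theta\bar\theta$ has dimension 100 and contains $1$ exactly once.
It cannot contain $\beta_1$, since 9 is not a sum of dimensions of non-trivial irreducible sectors.
So $g_\theta$ does not contain $\kk7$.
Hence $\ip{g_\pi}{\Res\theta}=\ip{g_\theta}{\Res\pi}=0$, and $g_\pi$ contains none of $\kk3$, $\kk3'$, $\kk7$.

The character $10$ occurs in $\Ind\kk7$ but not in $\Ind\Res14'$.
So $g_{14'}$ does not contain $\kk7$.
Hence $\ip{g_\pi}{\Res14'}=\ip{g_{14'}}{\Res\pi}=0$, and $g_\pi$ does not contain $\kk8$.
Thus $g_\pi=0$, and $\pi^2$ lies in $\cA$.

\subsection{The group $M_{11}$ of degree 12}
Here $H=PSL_2(11)$ and $K=\fA_5$.
The restrictions of the non-trivial irreducible characters are
\begin{gather*}
5,\,5'\mapsto\kk5,\qquad \pi\mapsto\kk1+\kk4+\kk5,\qquad 10'\mapsto\kk3+\kk3'+\kk4,\\
11\mapsto\kk3+\kk3'+\kk5,\qquad 12\mapsto\kk3+\kk4+\kk5,\qquad 12'\mapsto\kk3'+\kk4+\kk5.
\end{gather*}
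No $\Ind\rho$ with $\rho\in\widehat K$ is properly contained in $\Ind\kk5$.
By Lemma \ref{defect}, we get $g_5=g_{5'}=0$.
Writing $\theta=5$ and $\theta'=5'$, we see that $Y_0\theta=Y_0\theta'=\Ind\kk5$ lies in $\cA$.
In particular $\theta'\prec\pi\theta$, so $\pi\prec\theta'\bar\theta$.
Therefore
$$\ip{\sigma}{\pi^3}\leq\ip{\sigma}{\pi\theta'\bar\theta\pi}=\ip{\sigma\pi\theta}{\pi\theta'}=0.$$
Lemma \ref{basic}(4) gives $S=S^*$.
Case (ii) of Lemma \ref{split} is excluded, since $\ip{\beta_1+\beta_2}{\pi^2}=\ip{\sigma}{\pi^3}=0$.

If $\beta(\rho)\prec\xi_i$, then $\Ind\rho$ does not contain $\pi$, so $\rho$ is $\kk3$ or $\kk3'$.
Then $\Ind\rho$ contains both $10'$ and $11$.
Neither $\Ind\kk4$ nor $\Ind\kk5$ contains both.
Thus $\pi^2$ lies in $\cA$.

\subsection{The groups $M_{22}$ and $M_{22}{:}2$}
For $M_{22}$, we have $H=PSL_3(4)$ and $K=2^4{:}\fA_5$.
The irreducible characters of $K$ are the five characters of $\fA_5$, and four characters $\kk{15}_0,\ldots,\kk{15}_3$ whose sum we denote by $\Sigma$.
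The restrictions are
\begin{gather*}
\pi\mapsto\kk1+\kk4+\kk{15}_0,\qquad 35_i\mapsto\kk5+\kk{15}_0+\kk{15}_i\quad(i=1,2,3),\\
45,\,45'\mapsto\Sigma-\kk{15}_0,\qquad 63_j\mapsto\kk3_j+\Sigma\quad(j=1,2),\qquad 64\mapsto\kk4+\Sigma.
\end{gather*}
With $\rho_1=\kk4$ and $\rho_2=\kk{15}_0$, we get
$$\Ind\rho_1=\pi+64,\qquad \Ind\rho_2=\pi+64+35_1+35_2+35_3+63_1+63_2.$$
For $M_{22}{:}2$, the same formulas hold after restriction to $PSL_3(4)$, and we describe characters of $H$ by these restrictions.
In this case $K=2^4{:}\fS_5$ exchanges $\kk3_1$ and $\kk3_2$, so $63_1+63_2$ is an irreducible character of $H$.
In both cases $h=210$.

\begin{lemma}\label{M22}
One of the $F_j$ is $\pi+64+63_1+63_2$.
\end{lemma}

\begin{proof}
Suppose that $F_j$ does not contain $64$, and has degree $20+a$.
Lemma \ref{commuting} gives $a\leq\frac{315}{440}(20+a)$, so $a\leq50$.
Thus such an $F_j$ contains no $63_k$ and at most one $35_i$.
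If $63_1$ and $63_2$ lie in the same $F_j$, the assertion follows from $d(\zeta_j)\leq210$.
This settles the case of $M_{22}{:}2$.

Otherwise, each $63_k$ lies in an $F_j$ together with a $64$.
By $d(\zeta_j)\leq 210$, such an $F_j$ contains at most one $35_i$.
After relabeling, we have
$$F_0=\pi+35_1,\quad F_1=\pi+35_2+63_1+64,\quad F_2=\pi+35_3+63_2+64.$$
We exclude this by computing the numbers $\ip{\iota\theta\biota}{\iota\theta'\biota}=\ip{B\theta}{\theta'B}$.

The graph gives $B\theta=\theta+\beta(\Res\theta)$, and $\theta'B$ is the conjugate of $B\overline{\theta'}$.
Conjugation preserves dimensions.
It therefore fixes $64$, $\beta(\kk4)$, $\beta(\kk5)$ and $\beta(\Sigma)$.
It also fixes $\beta(\kk{15}_0)$, the only constituent of $\sigma^2$ of dimension 315.
It follows that $\theta B=B\theta$ for $\theta=45,45',64$, and that $63_1B$ is the sum of $\beta(\Sigma)$ and two distinct sectors of dimension 63.
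Moreover,
$$35_kB=35_k+\beta(\kk5+\kk{15}_0+\kk{15}_{s(k)})$$
for a permutation $s$ of $\{1,2,3\}$.
Suppose that $s(k)=i\neq k$.
Then $\iota35_i\biota$ and $\iota35_k\biota$ have squared norm 3 and inner product 3, so they are equal.
But they contain different $\zeta_j$.
Hence $s$ is the identity.

For $\theta=35_1,35_2,35_3,45,45',64,63_1$, record the multiplicities in $\iota\theta\biota$ of the irreducible objects of $\cE$ other than $\zeta_0,\zeta_1,\zeta_2$.
This gives non-negative integer vectors $a_1,a_2,a_3,f,f',g,y$ with the following inner products:
$$\begin{array}{c|ccccccc}
 &a_1&a_2&a_3&f&f'&g&y\\ \hline
a_1&3&2&2&1&1&2&2\\
a_2&2&3&2&1&1&1&1\\
a_3&2&2&3&1&1&1&2\\
f&1&1&1&4&3&3&3\\
f'&1&1&1&3&4&3&3\\
g&2&1&1&3&3&4&3\\
y&2&1&2&3&3&3&\leq5
\end{array}$$
The vectors $a_2-a_3$, $a_1-a_2$, $f-g$, $f'-f$ have the Gram matrix of a simple system of type $A_4$.
So they equal
$$e_2-e_1,\quad e_3-e_2,\quad e_4-e_3,\quad e_5-e_4,$$
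where $e_1,\ldots,e_5$ are distinct standard basis vectors up to sign.
By the table, the coordinates along $e_1,\ldots,e_5$ have the form
\begin{align*}
a_1&:\ (i,\,i,\,i+1,\,i,\,i),\\
f&:\ (j,\,j,\,j,\,j+1,\,j),\\
y&:\ (k+1,\,k,\,k+1,\,k+1,\,k+1).
\end{align*}
The norm of $a_1$ forces $i=0$.
Then $a_2$ has coordinate 1 along $e_2$, so $e_2$ has positive sign.
Hence $j,k\geq0$, and the norms of $f$ and $y$ force $j=k=0$.
These five coordinates contribute 1 to $f\cdot y$.
On the other coordinates, $f$ and $y$ have squared norms 3 and at most 1.
So $f\cdot y\leq1+\sqrt3<3$, a contradiction.
\end{proof}

By Lemmas \ref{M22} and \ref{triangle}, we have $S=S^*$.
Moreover, the operator $S\otimes 1$ on $A^2\iota=\iota Y^2$ acts as $-1$ on the part given by $63_1+63_2$, and as $1$ on the part given by $35_1+35_2+35_3$.
Since $d(\beta_1)=84>39$, Lemma \ref{count} shows that case (i) of Lemma \ref{split} holds.

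Let $\beta(\rho)$ be a constituent of $\pi^2$.
Then $\Ind\rho$ contains none of $\pi$, $45$, $45'$.
So $\rho$ lies over $\kk5$ or over the $\kk3_j$.
Accordingly, $\Ind\rho$ consists only of the $35_i$ or only of the $63_j$.
Thus $Y^2=Y'+Y''$, where $Y'$ lies in $\cA$, the images $\iota Y'$ and $\iota Y''$ are disjoint, and $S\otimes1$ is a scalar on $\iota\xi$ for each irreducible $\xi\prec Y''$.
On $\iota Y'$, the operator $S\otimes 1$ is a bimodule map by (\ref{auto}).
Therefore it is a bimodule endomorphism of $Y^2$.

\medskip
We have now verified the hypotheses of Lemma \ref{braid} for every group in (C), and Lemma \ref{recover} proves Theorem \ref{three}.
Theorems \ref{rankone}, \ref{four} and \ref{three} give both parts of Theorem \ref{main}.
Conjecture \ref{conj} follows from part (1) for $k\geq3$, from part (2) for $k=2$, and from the characterization of crossed products for regular groups.

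\end{document}
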